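\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\optvol}{\mathrm{vol}^*}
\newcommand{\optpoints}{\kappa^*}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\tO}{\widetilde{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Covering Many Points with a Small-Volume Box\\ in Any Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Fix a dimension $d\ge 2$, and put $\gamma=d$ if $d$ is even and
  $\gamma=d+1/2$ if $d$ is odd. Given $n$ points in $\RR^d$, we compute
  an axis-parallel box of minimum volume that contains $k$ of them in
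  $\tO(nk^{\gamma-1})$ time. In three dimensions this is
  $\tO(nk^{5/2})$; de Berg, Cabello, Cheong, Eppstein and Knauer asked
  whether roughly $nk^3$ is possible. For $d\ge3$ and $k=\Theta(n)$ the
  exponent drops from $2d-2$ to $\gamma$. For the problem of covering
  the most points with a box of given volume, we obtain a deterministic
  $(1-\eps)$-approximation in $\tO(n/\eps^{\gamma-1})$ time, which
  settles another of their questions. Finally, under the combinatorial
  clique hypothesis, no combinatorial algorithm can replace $\gamma$ by
  a number below $d-1/2$ when $d\ge3$.

  \medskip
  \noindent\textbf{Keywords:} geometric optimization, $k$-enclosing box,
  separator, near-linear time, approximation algorithm, conditional
  lower bound.
\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ points in $\RR^d$. A \emph{box} is a product of
$d$ closed intervals. We study the two natural ways of asking for a box
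that is small and yet contains much of $P$.
\begin{itemize}
\item For an integer $k$ with $2\le k\le n$, compute
  \[
  \optvol(P,k)=\min\{\vol(R)\mid \text{$R$ is a box and $|R\cap P|\ge k$}\}.
  \]
\item For a real number $\alpha>0$, compute
  \[
  \optpoints(P,\alpha)=\max\{|R\cap P|\mid \text{$R$ is a box and $\vol(R)\le\alpha$}\}.
  \]
\end{itemize}
Volume is the appropriate measure when the coordinates have unrelated
units, because rescaling an axis does not affect which of two boxes is
smaller. The same property makes the problems hard. An optimal box can
be extremely thin in some directions and extremely long in others, so
its points need not be close to each other.

Early work on $k$-point clusters~\cite{AIKS91,DLSS95,EE94} deals with
measures such as the perimeter, for which an optimal cluster does
consist of near neighbors. For area in the plane, Segal and
Kedem~\cite{SK98} treated values of $k$ close to $n$. De Berg, Cabello,
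Cheong, Eppstein and Knauer~\cite{BCCEK16} gave the first algorithm
that is near-linear in $n$, with running time
$O(nk^2\log n+n\log^2n)$. They also gave a randomized
$(1-\eps)$-approximation of $\optpoints(P,\alpha)$ in $\tO(n/\eps^4)$
time. They asked whether this approximation can be made deterministic,
and whether $\optvol(P,k)$ can be computed in roughly $nk^3$ time in
$\RR^3$.

The planar bounds were improved by Kaplan, Roy and Sharir~\cite{KRS17},
and then by Chan and Har-Peled~\cite{CH19}, who obtained $O(n^2\log n)$
and $\tO(nk)$ time. Chan and Har-Peled also proved a nearly matching
lower bound under the $(\min,+)$-convolution hypothesis, but that
hypothesis has recently been refuted~\cite{AV26}.

Much less is known for $d\ge3$. The best general bound we are aware of
is $O(n^{2d-2}\log n)$, obtained by trying all positions of $2d-4$
facets and running the planar algorithm. By comparison, a box of
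maximum weight among weighted points, with no constraint on its size,
can be found in $O(n^d)$ time~\cite{BCNP14}.

The dependence on $n$ meets a separate obstacle. Chan and Har-Peled
reduce the planar problem to $\tO(n/k)$ instances of size $O(k)$ by
folding the plane and building a shallow cutting. One can carry this
over to $\RR^3$ with shallow cuttings for
orthants~\cite{Afshani08}, which would give $\tO(nk^3)$ time. The
approach stops there, since from $d=4$ on such cuttings can have size
$\Omega((n/k)^2)$: consider two staircases in orthogonal coordinate
planes. We know of no earlier algorithm that is near-linear in $n$ for
$d\ge4$.

\paragraph*{Our results.}
Throughout the paper, $d\ge2$ is a constant and
\[
\gamma=\begin{cases} d & \text{if $d$ is even},\\
d+1/2&\text{if $d$ is odd}.\end{cases}
\]
All our algorithms are deterministic.
\begin{enumerate}[(a)]
\item We reduce the problem in $\RR^d$ to $O((n/k)\log^d(2n/k))$
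  instances of size $O(k)$ (Section~\ref{sec:reduce}). After folding as
  in~\cite{CH19}, we take logarithms of the coordinates. The boxes of a
  fixed volume then form a hyperplane, and each input point becomes a
  simplex in this hyperplane. The simplices are homothets of each other
  and overlap only $O(k)$ deep, so they have small separators, in the
  spirit of~\cite{MTTV97,SW98}. We find these separators without knowing
  the optimal volume.

\item We solve an instance with $m$ points in $O(m^\gamma\log m)$ time.
  Together with~(a), this computes $\optvol(P,k)$ in
  $\tO(nk^{\gamma-1})$ time (Section~\ref{sec:optvol}): for example,
  $\tO(nk^{5/2})$ in $\RR^3$ and $\tO(nk^3)$ in $\RR^4$. We do
  divide-and-conquer on $d$ of the $2d$ facets and keep only a few
  representative positions for the other $d$. For $d=2$ this is the
  recursion of~\cite{CH19}, and we do not improve their bound. What is
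  new is a rule for choosing representatives that works in every
  dimension.

\item We find a box of volume at most $\alpha$ with at least
  $(1-\eps)\optpoints(P,\alpha)$ points in $\tO(n/\eps^{\gamma-1})$ time
  (Section~\ref{sec:points}). In the plane this is $\tO(n/\eps)$, whereas
  combining the random sampling of~\cite{BCCEK16} with the algorithm
  of~\cite{CH19} gives $\tO(n/\eps^2)$.

\item For $d\ge3$ we show that an $O(n^{d-1/2-\delta})$-time algorithm,
  for any $\delta>0$, would find cliques polynomially faster than brute
  force (Section~\ref{sec:lower}). So for combinatorial algorithms the
  exponents in (b) and (c) are conditionally optimal up to an additive
  $1/2$ in even dimensions, and up to $1$ in odd dimensions. We encode
  cliques in the digits of the coordinates, as Backurs, Dikkala and
  Tzamos~\cite{BDT16} did for maximum-weight boxes. They rely on negative
  weights, which we simulate by rearranging a low-discrepancy set.
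\end{enumerate}

\paragraph*{Notation and conventions.}
Hidden constants may depend on $d$, and $\tO$ also hides factors that
are polylogarithmic in $n$. We write $[M]=\{1,\dots,M\}$, and $x\le y$
for vectors means $x_i\le y_i$ for all $i$. A family $\F$ of subsets of
$P$ \emph{captures} a box $R$ if $R\cap P\subseteq Q$ for some $Q\in\F$.

We work in the real RAM, and assume that no two points of $P$ agree in
any coordinate. This is no restriction. Our algorithms branch only on
signs of polynomials of bounded degree, so we can add
$i\xi\cdot(1,\dots,1)$ to the $i$th point and $\sqrt\xi$ to $\alpha$,
for an infinitesimal $\xi>0$. At the end we return the bounding box of
the covered points in the original coordinates.

\section{Reducing to few small instances}
\label{sec:reduce}

\subsection{Separating anchored boxes}

An \emph{anchored box} has the form $[0,a_1]\times\dots\times[0,a_d]$
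with all $a_i>0$. Let $X$ be a multiset of points with positive
coordinates, and let $h$ be a positive integer. An anchored box $A$ is
\emph{$h$-light} for $X$ if every anchored box of volume at most
$\vol(A)$ contains at most $h$ points of $X$. A box that is $h$-light
for $X$ is also $h$-light for every subset of $X$.

\begin{lemma}
  \label{lem:separator}
  There is a constant $C_0$ such that the following holds with
  $\beta=1/(8d)$. Suppose that $X$ has $m\ge C_0h$ points, at most $h$ of
  them on any ray from the origin. In $O(m\log m)$ time we can compute
  $X_1,X_2\subseteq X$ such that
  \begin{itemize}
  \item $\{X_1,X_2\}$ captures every $h$-light anchored box;
  \item $\beta m\le |X_i|\le(1-\beta)m$ for $i=1,2$;
  \item $|X_1|+|X_2|\le m\big(1+O((h/m)^{1/(d-1)})\big)$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Replace every coordinate by its logarithm. An anchored box becomes an
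  orthant $\{x\mid x\le a\}$, and the logarithm of its volume is
  $\sigma(a)=a_1+\dots+a_d$. Define
  \[
  \pi(x)=(x_1-x_d,\dots,x_{d-1}-x_d)\in\RR^{d-1},
  \]
  and call $\pi(p)$ the \emph{center} of $p\in X$. At most $h\le m/2$
  points share a center. Distances in $\RR^{d-1}$ are measured in the
  maximum norm.

  \smallskip\noindent\emph{Choosing the separator.}
  Let $j=\lceil m/(4d)\rceil$. Let $Z\subset\RR^{d-1}$ be the box that
  extends, on each axis, from the $j$th smallest to the $j$th largest
  coordinate of the centers. It contains more than $m/2$ centers, so its
  longest side has length $\ell>0$. Bisect that side, and let $Z'$ be a
  half of $Z$ that contains at least $m/4$ centers. At least $m/(4d)$
  centers are at distance $\ell/2$ or more from $Z'$.

  Let $t=\lceil(m/h)^{1/(d-1)}\rceil$. Sort the distances from the
  centers to $Z'$ and mark every $\lceil m/t\rceil$th one. The marks cut
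  $[0,\ell/2]$ into at most $t+1$ intervals, each with at most $m/t$
  distances in its interior. Let $[\theta-r,\theta+r]$ be a longest of
  these intervals. Then $0<\theta<\ell/2$ and
  $\ell/(4t+4)\le r\le\ell/4$. Let $T$ be the set of points within
  distance $\theta$ of $Z'$. This is a box with sides at most $2\ell$. It
  contains at least $m/4$ centers and misses at least $m/(4d)$. At most
  $m/t$ centers are at distance less than $r$ from its boundary
  $\partial T$.

  \smallskip\noindent\emph{Few points interact with the separator.}
  Consider any $h$-light box. Let $a^*$ be its corner and
  $\lambda=\sigma(a^*)$. For $p\in X$ define
  \[
  \Delta_p=\{\pi(a)\mid a\ge p,\ \sigma(a)=\lambda\}.
  \]
  The map $\pi$ is a bijection from the hyperplane $\sigma=\lambda$ to
  $\RR^{d-1}$. Hence lightness implies that no point lies in more than
  $h$ of the sets $\Delta_p$. Put $s=\lambda-\sigma(p)$. If $s<0$, then
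  $\Delta_p$ is empty. Otherwise $\Delta_p=\pi(p)+s\Delta$, where
  $\Delta$ is the simplex spanned by the unit vectors and
  $(-1,\dots,-1)$. Note that $0\in\Delta\subseteq[-1,1]^{d-1}$.

  Suppose that $\Delta_p$ contains a point $y\in\partial T$, and that
  $\pi(p)$ is at distance at least $r$ from $\partial T$. Then $s\ge r$.
  Shrinking $\Delta_p$ towards $y$ gives a translate of $r\Delta$ that
  lies inside $\Delta_p$ and within distance $2r$ of $\partial T$. These
  translates have volume $\Omega(r^{d-1})$ each, and they cover a region
  of volume $O(\ell^{d-2}r)$ at most $h$ times. So there are
  $O(h(\ell/r)^{d-2})=O(ht^{d-2})=O(m/t)$ such points $p$. Adding the
  points whose centers are closer to $\partial T$, we find that at most
  $C_1m/t$ sets $\Delta_p$ meet $\partial T$. The constant $C_1$ depends
  only on $d$.

  \smallskip\noindent\emph{Finding these points without knowing $\lambda$.}
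  Let
  \[
  \nu(p)=\min\{\sigma(a)\mid a\ge p,\ \pi(a)\in\partial T\}.
  \]
  Adding a multiple of $(1,\dots,1)$ to $a$ does not change $\pi(a)$, so
  $\Delta_p$ meets $\partial T$ if and only if $\nu(p)\le\lambda$. We can
  compute $\nu(p)$ in constant time: for a facet $\prod_i[l_i,l_i']$ of
  $T$, the least $a\ge p$ that projects into it has
  $a_d=\max\{p_d,\max_i(p_i-l_i')\}$ and $a_i=\max\{p_i,a_d+l_i\}$ for
  $i<d$.

  Let $S$ consist of the $\lfloor C_1m/t\rfloor$ points with the smallest
  values of $\nu$. We choose $C_0$ so large that $C_1/t\le\beta$. The set
  $S$ does not depend on $\lambda$, and it contains every $p$ for which
  $\Delta_p$ meets $\partial T$. We return
  \[
  X_1=S\cup\{p\in X\mid\pi(p)\in T\},\qquad
  X_2=S\cup\{p\in X\mid\pi(p)\notin T\}.
  \]
  The size bounds follow from $|S|\le C_1m/t\le\beta m$ and the
  properties of $T$. If $p\le a^*$, then the convex set $\Delta_p$
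  contains both $\pi(p)$ and $\pi(a^*)$. Thus either both of them or
  neither of them lie in $T$, or else $p\in S$. So all points of the
  light box are in $X_1$ if $\pi(a^*)\in T$, and in $X_2$ otherwise.

  The logarithms need not be computed. Each comparison above is between
  two rational combinations of $O(1)$ logarithms, with coefficients from
  a fixed finite set. It can be made by comparing two products of the
  original coordinates. Sorting dominates the running time.
\end{proof}

\begin{lemma}
  \label{lem:anchored}
  Given a multiset $X$ of $m$ points with positive coordinates and an
  integer $h\ge1$, we can compute in $O(m\log^2m)$ time a family of
  $O(\lceil m/h\rceil)$ subsets of $X$, each of size $O(h)$, that
  captures every $h$-light anchored box.
\end{lemma}
\begin{proof}
  On each ray from the origin, keep only the $h$ points closest to the
  origin. An anchored box that contains a discarded point has more than
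  $h$ points, so it is not light. Apply Lemma~\ref{lem:separator}
  recursively, and output a set when it has fewer than $C_0h$ points. The
  output captures every light box, and the recursion has depth
  $O(\log m)$.

  If a node of size $m_0$ has children of sizes $m_1$ and $m_2$, call
  $(m_1+m_2)/m_0\le1+O((h/m_0)^{1/(d-1)})$ its \emph{growth}. Along any
  path the sizes decrease geometrically, and internal nodes have size at
  least $h$. So the product of the growths along a path is at most a
  constant $C$. Give the root a weight equal to its size, and divide the
  weight of each node between its children in proportion to their sizes.
  The size of any node is then at most $C$ times its weight. Hence the
  nodes on one level have total size at most $Cm$, and so do the leaves.
  The time bound follows. The bound on the number of leaves follows
  because every leaf other than the root has at least $\beta C_0h$
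  points.
\end{proof}

\subsection{Arbitrary boxes}

To pass to arbitrary boxes, we use the recursion of a range tree to find
a point inside the box. We then fold space around that point, as Chan
and Har-Peled~\cite{CH19} do for one axis.

\begin{theorem}
  \label{thm:reduce}
  Given a set $P$ of $n$ points in $\RR^d$ and an integer $k\in[n]$, we
  can compute in $O(n\log^{d+2}n)$ time a family $\F_k$ of
  $O((n/k)\log^d(2n/k))$ subsets of $P$, each of size $O(k)$, with the
  following property. For every $\alpha>0$ with
  $\optpoints(P,\alpha)\le k$, the family $\F_k$ captures every box of
  volume at most $\alpha$.
\end{theorem}
\begin{proof}
  A recursive call receives a set $Q\subseteq P$ and numbers
  $o_1,\dots,o_i$. We start with $Q=P$ and $i=0$.
  \begin{itemize}
  \item If $|Q|\le k$, we output $Q$.
  \item Otherwise, if $i<d$, we choose a hyperplane $x_{i+1}=o_{i+1}$
    that avoids $Q$ and splits it as evenly as possible. We call the
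    procedure on each half with $o_1,\dots,o_i$, and on all of $Q$ with
    $o_1,\dots,o_{i+1}$.
  \item Otherwise we map $Q$ by
    $\varphi(x)=(|x_1-o_1|,\dots,|x_d-o_d|)$. The images have positive
    coordinates. We apply Lemma~\ref{lem:anchored} to them with $h=2^dk$,
    and output the corresponding subsets of $Q$.
  \end{itemize}
  Each point takes part in $O(\log^d(2n/k))$ calls, and each call has at
  least $k/2$ points. This gives the bounds on time and size.

  Suppose that $\optpoints(P,\alpha)\le k$, and let $R$ be a box of
  volume at most $\alpha$. By enlarging $R$ we may assume that
  $\vol(R)>0$. We follow a sequence of calls in which
  $R\cap P\subseteq Q$ and $R$ meets the hyperplanes $x_j=o_j$ for all
  $j\le i$. If $R$ meets the new hyperplane, we follow the call on all of
  $Q$. If not, we follow the call on the half that contains $R\cap P$.
  Either we reach a call that outputs $Q$, and are done, or we reach a
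  call with $i=d$ and $o=(o_1,\dots,o_d)\in R$.

  In the latter case $\varphi(R)$ is an anchored box whose sides are no
  longer than those of $R$, so its volume is at most $\alpha$. The
  preimage of any anchored box of volume at most $\alpha$ is a union of
  $2^d$ boxes of volume at most $\alpha$, and thus has at most $2^dk$
  points of $P$. So $\varphi(R)$ is $h$-light. It is captured by
  Lemma~\ref{lem:anchored}, and therefore $R$ is captured too.
\end{proof}

\section{Minimizing volume for a given number of points}
\label{sec:optvol}

We now solve the problem for a set $Q$ of $m$ points and an integer
$k\in[m]$. With a view to Section~\ref{sec:points}, we include an
integer parameter $u\ge1$ that trades accuracy for time. Let $M$ be the
smallest power of two with $M\ge m/u+1$, and let
\[
E=(u-1)\big(2d+(d+1)(1+\log_2M)\big).
\]
The exact algorithm is the case $u=1$. There $M=O(m)$ and $E=0$, and the
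reader may wish to consider that case first.

\subsection{Interchangeable half-boxes}

Number the $2d$ facets of a box so that facets $2i-1$ and $2i$ are the
lower and the upper facet on axis $i$. A vector $v\in[M]^{2d}$ describes
a box $R(v)$ as follows. Let $r_j=\min\{m,(v_j-1)u+1\}$. If $j$ is an
upper facet, it lies at the $r_j$th smallest coordinate of $Q$ on its
axis. If it is a lower facet, it lies at the $r_j$th largest. Thus
increasing $v_j$ moves facet $j$ outwards. The box $R(v)$ is empty if
some lower facet lies above the corresponding upper facet.

Each point $p\in Q$ has a vector $\rho(p)\in[M]^{2d}$ such that
$p\in R(v)$ if and only if $\rho(p)\le v$. For each $j$, at most $u$
points share a value of $\rho_j$. Let $N(v)=|R(v)\cap Q|$. The possible
facet positions define a grid with $O(M^d)$ faces. Using prefix sums on
this grid, we can evaluate $N$ in constant time after $O(m\log m+M^d)$
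preprocessing.

We split $v$ into two halves, $v=(a,c)$ with $a,c\in[M]^d$, and write
$\rho'(p)$ for the second half of $\rho(p)$. If $R(a,c)$ is nonempty,
then
\begin{equation}
  \label{eq:volume}
  \vol R(a,c)=\begin{cases}
  f(a)\,g(c) & \text{if $d$ is even},\\
  f(a)\,\big(\up(c_1)-\lo(a_d)\big)\,g(c) & \text{if $d$ is odd}.
  \end{cases}
\end{equation}
Here $f(a)$ is the product of the side lengths determined by $a$ alone,
and $g(c)$ is defined in the same way for $c$. For odd $d$, the values
$\lo(a_d)$ and $\up(c_1)$ are the positions of the two facets on the
middle axis.

We subdivide the range $[M]^d$ of $c$ recursively into $2^d$ equal cubes,
which we call \emph{cells}. Consider a cell
$\Gamma=\{c\mid c^-\le c\le c^+\}$ with $q$ values along each side. Its
\emph{undecided} points are
\[
U=\{p\in Q\mid \rho'(p)\le c^+\text{ and }\rho'(p)\not\le c^-\}.
\]
We have $|U|\le dqu$. For $a\in[M]^d$ and $j\in[d]$ define
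\[
\tau(a)=N(a,c^+),\qquad
z_j(a)=\left\lfloor\frac{|\{p\in U\mid\rho_j(p)\le a_j\}|}{u}\right\rfloor
\in\{0,\dots,dq\}.
\]
The numerator equals $N(\hat a,c^+)-N(\hat a,c^-)$, where $\hat a$ has
$a_j$ in position $j$ and $M$ elsewhere. So all these numbers can be
computed in constant time. For every $c\in\Gamma$,
\begin{equation}
  \label{eq:window}
  N(a,c)\le\tau(a)\le N(a,c)+dqu.
\end{equation}

The next lemma is the heart of the algorithm. For $u=1$, one would expect
to need $\tau(a)$ and all $d$ numbers $z_j(a)$ to know how $a$ behaves in
$\Gamma$. In fact $\tau(a)$ and the \emph{differences} of the $z_j(a)$
suffice, which saves a factor of $q$.

\begin{lemma}
  \label{lem:keys}
  Let $a,a'\in[M]^d$ satisfy
  $\lfloor\tau(a)/u\rfloor=\lfloor\tau(a')/u\rfloor$. Suppose that there
  is an integer $e$ such that, for each $j\in[d]$, either $a_j=a_j'$ or
  $z_j(a')-z_j(a)=e$. Then for every $c\in\Gamma$,
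  \[
  |N(a,c)-N(a',c)|\le(d+1)(u-1).
  \]
\end{lemma}
\begin{proof}
  By symmetry we may assume that $e\ge0$. Let $A=Q\cap R(a,c^+)$ and
  $A'=Q\cap R(a',c^+)$. Their sizes differ by at most $u-1$. Let
  $W=\{p\in U\mid\rho'(p)\not\le c\}$. Then $N(a,c)=|A\setminus W|$ and
  $N(a',c)=|A'\setminus W|$.

  If $e>0$, then $a\le a'$, because $z_j$ is a nondecreasing function of
  $a_j$. So $A\subseteq A'$ and $|A'\setminus A|\le u-1$, and the claim
  follows. If $e=0$, then for each $j$ at most $u-1$ points $p\in U$
  satisfy exactly one of $\rho_j(p)\le a_j$ and $\rho_j(p)\le a_j'$. So
  $|A\cap W|$ and $|A'\cap W|$ differ by at most $d(u-1)$, and the claim
  follows again.
\end{proof}

\subsection{The algorithm}

\begin{lemma}
  \label{lem:small}
  If $k>E$, then in $O(m\log m+M^\gamma\log M)$ time we can find a box of
  volume at most $\optvol(Q,k)$ that contains at least $k-E$ points of
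  $Q$. In particular, $\optvol(Q,k)$ can be computed exactly in
  $O(m^\gamma\log m)$ time.
\end{lemma}
\begin{proof}
  For each cell $\Gamma$ we compute a list $L(\Gamma)\subseteq[M]^d$. We
  start from the list of the parent cell, or from all of $[M]^d$ at the
  root. First we discard every $a$ that is not \emph{live}, where $a$ is
  live if
  \[
  k-E\le\tau(a)\le k+E+dqu.
  \]
  A live vector has $\tau(a)\ge1$, so $f(a)$ is defined. Next we group
  the live vectors by one of the two keys
  \begin{align*}
    K_1(a)&=\big(\lfloor\tau/u\rfloor,\ z_2-z_1,\ \dots,\ z_d-z_1\big),\\
    K_2(a)&=\big(\lfloor\tau/u\rfloor,\ z_2-z_1,\ \dots,\ z_{d-1}-z_1,\ a_d\big),
  \end{align*}
  where $\tau$ and the $z_j$ are evaluated at $a$. Lemma~\ref{lem:keys}
  applies to any two vectors with the same key. Finally we thin out the
  groups.
  \begin{enumerate}[(i)]
  \item If $d$ is even, we group by $K_1$. From each group we keep one
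    vector minimizing $f(a)$.
  \item If $d$ is odd and $q\ge\sqrt M$, we group by $K_2$. From each
    group we keep one vector minimizing $f(a)$.
  \item If $d$ is odd and $q<\sqrt M$, we group by $K_1$. For each group
    and each of the $q$ values of $c_1$ in $\Gamma$, we keep one vector
    minimizing $f(a)(\up(c_1)-\lo(a_d))$.
  \end{enumerate}
  We return the smallest box $R(a,c)$ with $a\in L(\{c\})$, over all
  leaves $\{c\}$. At a leaf $\tau(a)=N(a,c)$, so each of these boxes has
  at least $k-E$ points.

  \smallskip\noindent\emph{Correctness.}
  By general position, some optimal box contains exactly $k$ points and
  is their bounding box. Move each of its facets inwards to the nearest
  allowed position. This loses at most $u-1$ points per facet. We obtain
  $(a^*,c^*)$ with $|N(a^*,c^*)-k|\le2d(u-1)$ and
  $\vol R(a^*,c^*)\le\optvol(Q,k)$.

  We claim that the list of the cell of depth $i$ that contains $c^*$ has
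  a vector $a$ with
  \[
  |N(a,c^*)-k|\le(u-1)\big(2d+(d+1)(i+1)\big)
  \quad\text{and}\quad
  \vol R(a,c^*)\le\optvol(Q,k).
  \]
  Since $i\le\log_2M$, the first bound is at most $E$. For the induction,
  take the vector $a$ provided by the parent, or $a^*$ at the root. It is
  live by~\eqref{eq:window}. Let $a'$ be the vector kept from its group;
  in case~(iii), take the one kept for $c_1^*$. By Lemma~\ref{lem:keys},
  $a'$ satisfies the first bound. In particular $N(a',c^*)\ge k-E>0$, so
  \eqref{eq:volume} holds for both $a$ and $a'$. In each of the three
  cases it shows that $\vol R(a',c^*)\le\vol R(a,c^*)$; in case~(ii) we
  use that $a_d'=a_d$. This proves the claim, and the claim for the leaf
  $\{c^*\}$ gives correctness.

  \smallskip\noindent\emph{Running time.}
  For live vectors, $\lfloor\tau/u\rfloor$ ranges over
  $O(q+E/u)=O(q+\log M)$ values. So $K_1$ ranges over
  $O(q^{d-1}(q+\log M))$ values, and for $q\ge\sqrt M$ the key $K_2$
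  ranges over $O(Mq^{d-1})$ values. We group with an array indexed by the
  keys. There are $(M/q)^d$ cells of side $q$. The total size of their
  arrays and lists is therefore
  \[
  \text{(i)}\ \ O\big(M^d(1+\tfrac{\log M}{q})\big),\qquad
  \text{(ii)}\ \ O\big(M^{d+1}/q\big),\qquad
  \text{(iii)}\ \ O\big(M^d(q+\log M)\big).
  \]
  Summing over the powers of two $q$ gives $O(M^d\log M)$ for even $d$
  and $O(M^{d+1/2})$ for odd $d$. Each list is read by $2^d$ children. In
  cases (i) and (ii) we spend constant time per entry. In case~(iii), the
  expressions to be minimized are linear functions of $\up(c_1)$. We
  compute their lower envelope in each group and evaluate it at $q$
  places, which takes $O(\log M)$ time per entry and per evaluation.
\end{proof}

\begin{theorem}
  \label{thm:exact}
  Given a set $P$ of $n$ points in $\RR^d$ and an integer $k$ with
  $2\le k\le n$, we can find a minimum-volume box containing at least $k$
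  points of $P$ in time
  \[
  O\big(nk^{\gamma-1}\log k\,\log^d(2n/k)+n\log^{d+2}n\big).
  \]
\end{theorem}
\begin{proof}
  Let $\alpha=\optvol(P,k)$, which is positive by general position. No
  box of volume at most $\alpha$ contains more than $k$ points, since
  moving a facet past a single point would give a smaller box with at
  least $k$ points. So $\optpoints(P,\alpha)\le k$, and the family $\F_k$
  of Theorem~\ref{thm:reduce} captures an optimal box. We apply
  Lemma~\ref{lem:small} with $u=1$ to each $Q\in\F_k$ with $|Q|\ge k$, in
  $O(k^\gamma\log k)$ time per set, and return the smallest box found.
\end{proof}

\section{Maximizing the number of points for a given volume}
\label{sec:points}

Write $\kappa^*=\optpoints(P,\alpha)$. Theorem~\ref{thm:exact}, with
doubling and binary search on $k$, computes $\kappa^*$ exactly in
$\tO(n(\kappa^*)^{\gamma-1})$ time. For an approximation we run the same
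algorithm with a larger value of $u$. No sample of $P$ is needed, so we
avoid the deterministic construction of $\eps$-approximations that was
identified as the bottleneck in~\cite{BCCEK16}.

\begin{theorem}
  \label{thm:approx}
  Given a set $P$ of $n$ points in $\RR^d$, a value $\alpha>0$ and a
  parameter $0<\eps<1$, we can find a box of volume at most $\alpha$ that
  contains at least $(1-\eps)\optpoints(P,\alpha)$ points of $P$
  deterministically in $O((n/\eps^{\gamma-1})\log^{d+\gamma+2}n)$ time.
\end{theorem}
\begin{proof}
  For each power of two $k\le n$, we build the family $\F_{\min\{2k,n\}}$
  and set
  \[
  u=1+\left\lfloor\frac{\eps k}{C\log_2(2k)}\right\rfloor.
  \]
  The sets in the family have size $O(k)$. So if $C$ is a large enough
  constant, each of them has $E\le\eps k<k$ and
  $M=O(\min\{k,\eps^{-1}\log(2k)\})$.

  Consider a set $Q$ of the family with $|Q|\ge k$. An integer $k'$ with
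  $k\le k'\le\min\{2k,|Q|\}$ \emph{succeeds} if Lemma~\ref{lem:small},
  applied to $Q$, $k'$ and $u$, returns a box of volume at most $\alpha$.
  Every $k'\le\optpoints(Q,\alpha)$ in this range succeeds. If $k$ does
  not succeed, we skip $Q$. Otherwise binary search finds a successful
  $k'$ such that either $k'+1$ does not succeed or $k'$ is the end of the
  range. Among the boxes obtained in this way, over all $k$ and $Q$, we
  return one for which $k'-E$ is largest.

  Consider the $k$ with $k\le\kappa^*<2k$. By Theorem~\ref{thm:reduce},
  some $Q$ in its family has $\optpoints(Q,\alpha)=\kappa^*$. For this
  $Q$ the search ends with $k'\ge\kappa^*$, so
  $k'-E\ge\kappa^*-\eps k\ge(1-\eps)\kappa^*$.

  For each $k$ we make $O((n/k)\log^{d+1}n)$ calls to
  Lemma~\ref{lem:small}. Each takes $O((k+M^\gamma)\log n)$ time, and
  $M^\gamma=O(k(\eps^{-1}\log n)^{\gamma-1})$. Summing over the
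  $O(\log n)$ values of $k$ gives the stated bound, which also covers the
  construction of the families.
\end{proof}

\section{Can the exponent be much smaller?}
\label{sec:lower}

In this section $d\ge3$. Fix an integer $s\ge1$ and let $K=(2d-1)s$. We
reduce the detection of a $K$-clique in a graph $G$ to our problems. Let
the vertices of $G$ be $1,\dots,b-2$. We regard them as digits in base
$b$, leaving the digits $0$ and $\bar b=b-1$ unused.

Each of the facets $1,\dots,2d-1$ of a box will spell a word of $2s$
digits, and the last facet will adjust the volume. We first describe the
words, following the digit-reversal idea of~\cite{BDT16}. Each position
of each word carries one of the $K$ \emph{labels} $(j,i)$, where
$j\in[2d-1]$ and $i\in[s]$.
\begin{itemize}
\item Position $i\le s$ of word $j$ has label $(j,i)$.
\item For $j\in[2d-2]$, let $j^+\in[2d-2]$ be congruent to $j+2$ modulo
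  $2d-2$. Since $d\ge3$, facets $j$ and $j^+$ are on different axes.
  Position $2s+1-i$ of word $j^+$ also has label $(j,i)$.
\item The last $s$ positions of word $2d-1$ have label $(2d-1,1)$.
\end{itemize}
A \emph{test} consists of two facets $j<j'\le2d-1$ on different axes and
two lengths $r,r'\ge1$ with $r+r'=2s+1$. It looks at the first $r$ digits
of word $j$ and the first $r'$ digits of word $j'$. These two prefixes
\emph{pass} if all their digits are vertices, positions with equal labels
hold equal vertices, and positions with different labels hold adjacent
vertices. The number $t$ of tests is a constant.

\begin{lemma}
  \label{lem:words}
  The graph $G$ has a $K$-clique if and only if there are $2d-1$ words
  that pass all tests.
\end{lemma}
\begin{proof}
  Given a clique, assign its vertices to the labels. Conversely, suppose
  that all tests are passed, and assign to label $(j,i)$ the $i$th digit
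  of word $j$. For $j\le 2d-2$, the test on facets $j$ and $j^+$ with
  lengths $i$ and $2s+1-i$ shows that the second position with this label
  holds the same vertex.

  Consider two distinct labels $(j,i)$ and $(j',i')$ with $i\ge i'$. If
  $j=j'$, or if $j$ and $j'$ are on different axes, then a test with
  lengths $s$ and $s+1$ sees both labels. Otherwise $j$ and $j'$ are
  opposite facets. Then the test on $j^+$ and $j'$ with lengths $2s+1-i$
  and $i$ sees both. So the $K$ vertices are pairwise adjacent.
\end{proof}

We use the Halton--Hammersley point set~\cite[Section~2.1]{Matousek99}.
It consists of $n$ points in $[0,1]^d$, no two of which agree in a
coordinate, and it can be generated in $\tO(n)$ time. There is an integer
$D=O(\log^{d-1}n)$ such that every box $R\subseteq[0,1]^d$, with or
without any of its facets, contains between $n\vol(R)-D$ and
$n\vol(R)+D$ of the points.

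\begin{theorem}
  \label{thm:lower}
  In $\tO(b^{2s+3})$ time we can construct a set $P$ of
  $n=\tO(b^{2s+3})$ points in $\RR^d$ and an integer $k$ such that $G$
  has a $K$-clique if and only if some box of volume at most $7/8$
  contains at least $k$ points of $P$.
\end{theorem}
\begin{proof}
  The \emph{$j$-depth} of a point is its distance from facet $j$ of the
  unit cube. We describe a box inside the unit cube by the $j$-depth
  $y_j$ of each of its facets $j$. Call $[1/4,3/4]^d$ the \emph{core},
  and let $\eta=1/(16d)$. For a word $w$ of length $r$, let $I(w)$ be the
  half-open interval of length $\eta b^{-r}$ formed by the numbers
  $y\in[0,\eta)$ for which the base-$b$ expansion of $y/\eta$ begins with
  $w$. Divide $[1/4,3/4]$ into $t$ disjoint intervals of equal length,
  and assign one to each test.

  For each test $(j,j',r,r')$ and each pair of prefixes $(w,w')$ that
  passes it, we define two \emph{bins}. In both bins, the coordinates on
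  the axes other than those of $j$ and $j'$ range over the interval
  assigned to the test. The $j$-depth and the $j'$-depth range over
  \[
  I(w0)\times I(w'\bar b)\ \text{ in the first bin},\qquad
  I(w\bar b)\times I(w'0)\ \text{ in the second}.
  \]
  All bins are disjoint. Indeed, a point in a bin is within distance
  $\eta$ of exactly two facets of the cube, which identifies $j$ and
  $j'$. Its coordinate on a third axis identifies the test, and its two
  depths identify the bin.

  Each bin has volume $\Omega(b^{-(2s+3)})$. So for a suitable
  $n=\Theta(b^{2s+3}\log^{d-1}b)$, which we take to be a multiple of $8$,
  each bin contains at least $B=2D+1$ Halton--Hammersley points. For each
  pair of bins, we match $B$ points of the first bin with $B$ points of
  the second. In each matched pair we swap the two coordinates on the
  axis of $j'$. The resulting set is $P$, and we put $k=7n/8-D+tB$. The
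  construction takes $\tO(n)$ time, since we can find the bin of each
  point from its leading digits.

  Consider one swap. It replaces two points with depths $(x,z')$ and
  $(x',z)$ by two points with depths $(x,z)$ and $(x',z')$, where $x<x'$
  and $z<z'$. For a box that contains the core, only facets $j$ and $j'$
  can exclude these points. Writing $[\cdot]$ for an indicator, the
  number of points in such a box increases by
  \[
  \big([x'\ge y_j]-[x\ge y_j]\big)\big([z'\ge y_{j'}]-[z\ge y_{j'}]\big).
  \]
  This is $0$ unless $y_j\in I(w)$ and $y_{j'}\in I(w')$. It is $1$ if in
  addition the next digits of $y_j/\eta$ and $y_{j'}/\eta$ are both
  vertices. In particular, the swaps of one test add at most $B$ points
  to the box. They add none unless the depths spell prefixes that pass
  the test.

  Suppose that $G$ has a $K$-clique, and take words $w^1,\dots,w^{2d-1}$
  from Lemma~\ref{lem:words}. Choose $y_j\in I(w^j1)$ for $j\le2d-1$. The
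  volume of the box is at least $1-(2d-1)\eta>7/8$ when $y_{2d}=0$, and
  at most $3/4$ when $y_{2d}=1/4$. So some value in between gives a box
  of volume $7/8$ that contains the core. Every test adds $B$ points to
  it, so it contains at least $k$ points.

  Conversely, let $R$ be a box of volume at most $7/8$ with at least $k$
  points. We may assume that $R\subseteq[0,1]^d$. The swaps do not change
  the set of coordinates on any axis. So if some facet of $R$ had depth
  more than $1/4$, then $R$ would contain at most $3n/4+D<k$ points.
  Hence $R$ contains the core. The swaps must have added at least
  $k-7n/8-D=tB-2D>(t-1)B$ points to $R$, so every test contributes. The
  leading $2s$ digits of $y_1/\eta,\dots,y_{2d-1}/\eta$ therefore pass
  all tests, and Lemma~\ref{lem:words} gives a clique.
\end{proof}

The \emph{combinatorial clique hypothesis} (see, e.g.,~\cite{BDT16,BG26})
states that for all $K\ge3$ and $\delta>0$, no combinatorial algorithm
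detects a $K$-clique in a graph with $b$ vertices in $O(b^{K-\delta})$
time. The word ``combinatorial'' is informal. It excludes techniques such
as fast matrix multiplication, which neither our algorithms nor our
reduction use.

\begin{corollary}
  \label{cor:lower}
  Let $d\ge3$ and $0<\delta<1$. Under the combinatorial clique
  hypothesis, no combinatorial algorithm computes $\optvol(P,k)$ in
  $\tO(nk^{d-3/2-\delta})$ time for all $k$, or a $(1-\eps)$-approximation
  of $\optpoints(P,\alpha)$ in $\tO(n/\eps^{d-3/2-\delta})$ time for all
  $\eps$.
\end{corollary}
\begin{proof}
  Either algorithm would decide the instances of
  Theorem~\ref{thm:lower} in $\tO(n^{d-1/2-\delta})$ time; for the second
  one take $\eps=1/(2n)$. This detects a $K$-clique in time
  $\tO(b^{(2s+3)(d-1/2-\delta)})$. The exponent is less than
  $K-2s\delta+3d$, which is below $K-1$ for large $s$.
\end{proof}

\section{Conclusions}

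In every fixed dimension, a smallest box with $k$ points can be found in
time near-linear in $n$. For $d\ge3$, the best exponent of $k$ for
combinatorial algorithms is conditionally between $d-3/2$ and
$\gamma-1$. We have not closed this gap, and we leave three questions.
\begin{itemize}
\item Can $\gamma$ be lowered to $d$ for odd $d$, and in particular can
  the problem in $\RR^3$ be solved in $\tO(nk^2)$ time? The only loss is
  that the middle factor in~\eqref{eq:volume} depends on both $a$ and
  $c$. For the sum of the side lengths, which splits into a function of
  $a$ plus a function of $c$, rule~(i) of Lemma~\ref{lem:small} gives
  $O(m^d\log m)$ time in all dimensions.
\item Can the lower bound be raised from $n^{d-1/2}$ to $n^d$? Our
  reduction spends one facet on adjusting the volume.
\item Can algebraic methods such as those of~\cite{AV26} beat these
  exponents? Corollary~\ref{cor:lower} does not exclude this, and it says
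  nothing about the $\tO(nk)$ bound for area in the plane.
\end{itemize}

\end{document}
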